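\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\Sine}{\mathsf{Sine}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\title{\large\bfseries A SHORT PROOF OF THE BKT TRANSITION FOR $\Sine_\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Assiotis's theorem on the large-distance behaviour of
the two-point function of $\Sine_\beta$, for all $\beta>0$. A maximum principle
takes the place of Malliavin calculus, and the oscillatory coefficient is
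computed by projecting a Gaussian exponential, with no use of the exact
solution at even $\beta$.
\end{abstract}

\section{Introduction}
\subsection{Setting and main result}

Seen at the scale of its spacings, the bulk of a large $\beta$-ensemble looks
like the $\Sine_\beta$ process. To construct it, fix $\beta>0$, draw $N$ angles
in $[-\pi,\pi)$ with density proportional to
$\prod_{j<k}|\ee^{\ii\theta_j}-\ee^{\ii\theta_k}|^\beta$, and multiply them by
$N/2\pi$. Killip--Stoiciu \cite{KS} showed that these points converge in law to
a stationary point process $\mathsf X_\beta$ of unit intensity.
Valk\'o--Vir\'ag \cite{VV} reached the same process from the Gaussian ensemble.
We write $\rho^{(2)}_\beta$ for the continuous density of its second factorial
moment measure, see \cite{QV,AN}, and put
\[
 \mathfrak h_\beta(r)=\rho^{(2)}_\beta(0,r)-1 .
\]

Drawing on Haldane's work \cite{Haldane}, Forrester \cite{F84} predicted that
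the leading term of $\mathfrak h_\beta$ is monotone for $\beta<2$ and
oscillatory for $\beta>2$. This is known as the
Berezinskii--Kosterlitz--Thouless (BKT) transition of the log-gas. He later
treated even $\beta$ by means of Jack polynomials and Selberg integrals, see
\cite[Chapter~13]{FBook}. For general $\beta$, polynomial decay bounds were
found by Qu--Valk\'o \cite{QV} and, in averaged form, by Dumaz--Malvy \cite{DM}.
Assiotis \cite{A} then established the prediction, and it is his theorem that we
prove again here.

\begin{thm}[Assiotis]\label{thm:main}
Fix $\beta>0$. As $r\to+\infty$,
\[
\mathfrak h_\beta(r)=
\begin{cases}
-\dfrac1{\pi^2\beta r^2}+o(r^{-2}),&0<\beta<2,\\[10pt]
\dfrac{\cos(2\pi r)-1}{2\pi^2r^2},&\beta=2,\\[10pt]
\dfrac{2\Gamma(1+2/\beta)^2}{(2\pi)^{4/\beta}}\,
\dfrac{\cos(2\pi r)}{r^{4/\beta}}+o(r^{-4/\beta}),&\beta>2.
\end{cases}
\]
\end{thm}

\subsection{On the proof}

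Throughout,
\[
 p=\frac4\beta,\qquad \mathcal R(x)=1+\mathfrak h_\beta\Big(\frac x{2\pi}\Big).
\]
As in \cite{A}, we expand $\mathcal R$ in the Fourier moments $q_n(x)$ of a
phase diffusion. In place of the Hua--Pickrell diffusion used there, we take the
one of Killip--Stoiciu, for which $\mathcal R=\sum_{n\in\Z}q_n$. This formula,
and the holomorphy of $q_n$ in $p$, are due to Li--Qu--Valk\'o--Vir\'ag
\cite{LQVV}, who used them to study $\mathcal R$ at fixed $x$.
Section~\ref{sec:rep} includes short proofs of both. The expansion of an
individual moment, in Section~\ref{sec:modes}, is a condensed form of the
argument in \cite{A}. What is new is the treatment of the two hard steps of
\cite{A}.

The first is to control large $n$ as $x\to\infty$. In \cite{A} this takes
small-ball estimates, derivatives of a stochastic flow and repeated Gaussian
integration by parts, and a uniform version of H\"ormander's theorem is
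suggested as a possible alternative. We need only to know that the phase has a
smooth density. The one term that could make its derivatives grow like a power
of $x$ has mean zero on the circle. An explicit weight removes it, and the
maximum principle then applies (Lemma~\ref{lem:uniform}).

The second is to find the oscillatory coefficient. In \cite{A} it is imported at
even $\beta$ from the asymptotics of Selberg integrals, transferred to
$\Sine_\beta$ by \cite{AN}, and interpolated using a growth bound and the
Blaschke condition. We compute it directly for all $\beta>4$, so that the
identity theorem suffices. The oscillating term is the covariance of
$\overline{\Phi_N^*}/\Phi_N^*$, where $\Phi_N^*$ is a Szeg\H o polynomial of the
circular ensemble. The mean of this ratio is
\[
 \prod_{k=1}^N\frac{k}{k+2/\beta}\sim\Gamma(1+2/\beta)\,N^{-2/\beta}.
\]
Divided by its mean, the ratio is a conditional expectation of a Gaussian
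exponential with covariance exactly $|z-w|^{-4/\beta}$. This accounts for the
factor $\Gamma(1+2/\beta)^2$.

Apart from textbook analysis and the sine kernel at $\beta=2$, we quote three
results, each stated where it is used: the Killip--Stoiciu limit theorem,
H\"ormander's theorem, and the Gaussian limit of $\log\Phi_N^*$ inside the disc.
None of them concerns $\Sine_\beta$ at large distances.

\paragraph{AI use statement} This paper was written by an AI system, Claude.

\section{The Killip--Stoiciu phase representation}\label{sec:rep}

Let $W_1,W_2$ be independent standard Brownian motions. By
\cite[Sections~1 and~4]{KS} and Brownian scaling, the equation
\[
 \dd\alpha_x=\dd x+\sqrt{p/x}\;
 \Im\big[(\ee^{\ii\alpha_x}-1)(\dd W_1+\ii\,\dd W_2)\big],\qquad\alpha_0=0,
\]
has a unique solution with $\alpha_x\ge0$ and $\E\alpha_x=x$. Moreover, the
number $\nu_x$ of points of $\mathsf X_\beta$ in $(0,x/2\pi]$ satisfies
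\begin{equation}\label{eq:count}
 \nu_x\overset{\mathrm d}=\lfloor\alpha_x/2\pi+U\rfloor,
\end{equation}
where $U$ is uniform on $[0,1]$ and independent of $\alpha$.

Put $q_n(x)=\E\,\ee^{\ii n\alpha_x}$ and $\Delta q_n=q_{n-1}-2q_n+q_{n+1}$.
Since $\dd\langle\alpha\rangle_x=(2p/x)(1-\cos\alpha_x)\,\dd x$, It\^o's formula
gives
\begin{equation}\label{eq:ode}
 q_n'=\ii nq_n+\frac{pn^2}{2x}\Delta q_n,\qquad q_0=1.
\end{equation}
Equivalently, the real distribution
$f(x,\theta)=\sum_{n\in\Z}q_n(x)\ee^{-\ii n\theta}$ on $(0,\infty)\times\R$
solves
\begin{equation}\label{eq:pde}
 \partial_xf+\partial_\theta f
 =\frac px\,\partial_\theta^2\big((1-\cos\theta)f\big).
\end{equation}

H\"ormander's theorem \cite[Theorem~1.1]{H} states that every distributional
solution of $(X_1^2+X_0+c)f=0$ is smooth, provided $c$ is smooth and the smooth
real vector fields $X_0,X_1$, together with their iterated brackets, span every
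tangent space. Equation \eqref{eq:pde} has this form with
\[
 X_1=\sqrt{2p/x}\,\sin(\theta/2)\,\partial_\theta,\qquad
 X_0=-\partial_x+\Big(\frac{3p}{2x}\sin\theta-1\Big)\partial_\theta .
\]
Where $X_1$ vanishes, $[X_0,X_1]=\pm\sqrt{p/(2x)}\,\partial_\theta$. Hence $f$
is smooth, and $q_n(x)$ decays faster than any power of $n$, locally uniformly
in $x>0$. A proof of this decay by coupling is given in \cite[Section~4]{LQVV}.

The next formula is \cite[Theorem~2]{LQVV}. We derive it from the number
variance, a connection also noted in Section~5 of that paper.

\begin{lem}\label{lem:sum}
For $x>0$ we have $\mathcal R(x)=1+2\sum_{n\ge1}\Re q_n(x)$.
\end{lem}

\begin{proof}
Let $S_j=\sum_{n\ge1}n^{-j}q_n$. The variable $\lfloor y+U\rfloor$ has mean $y$
and variance
$\{y\}(1-\{y\})=\frac16-\sum_{n\ge1}\cos(2\pi ny)/(\pi n)^2$. Thus stationarity
and \eqref{eq:count} give
\begin{equation}\label{eq:variance}
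 2\pi x+2\int_0^x(x-y)\mathcal R(y)\,\dd y
 =4\pi^2\,\E\nu_x^2=\E\alpha_x^2+\frac{2\pi^2}3-4\Re S_2 .
\end{equation}
As $1-\cos\alpha_x\le\alpha_x$, we have $\E\langle\alpha\rangle_x\le2px$, so
$\alpha_x-x$ is a square-integrable martingale. Its bracket, and summation of
\eqref{eq:ode}, yield
\[
 (\E\alpha_x^2)'=2x+\frac{2p}x(1-\Re q_1),\qquad
 S_2'=\ii S_1+\frac p{2x}(1-q_1),\qquad S_1'=\ii S_0+\frac p{2x}.
\]
The right side of \eqref{eq:variance} therefore has first derivative
$2x+4\Im S_1$ and second derivative $2+4\Re S_0$. The second derivative of the
left side is $2\mathcal R$.
\end{proof}

We shall also need complex $p$. Let $\HH=\{p\in\C:\Re p>0\}$ and write
$\sigma=\Re p$. The following lemma and its energy estimate come from
\cite[Proposition~5]{LQVV}.

\begin{lem}\label{lem:hol}
For $n\ge1$ and $x\ge1$, the moment $q_n(x)$ extends holomorphically to
$p\in\HH$. The extensions satisfy \eqref{eq:ode} and $|q_n(x)|\le2n|p|/\sigma$.
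\end{lem}

\begin{proof}
Let $y_1,\dots,y_R$ solve the first $R$ equations of \eqref{eq:ode} on
$x\ge1/R$, with $y_0=1$, $y_{R+1}=0$ and initial values $y_n(1/R)=1$. These
functions are entire in $p$. Set
\[
 \mathcal E=\sum_{n=1}^R\frac{|y_n|^2}{n^2},\qquad
 \mathcal D=|y_1|^2+\sum_{n=1}^R|y_{n+1}-y_n|^2 .
\]
Summation by parts gives
$x\mathcal E'=\Re(p\bar y_1)-\sigma\mathcal D
\le|p|\sqrt{\mathcal D}-\sigma\mathcal D$,
and Hardy's inequality gives $\mathcal E\le4\mathcal D$. So $\mathcal E$
decreases whenever it exceeds $4|p|^2/\sigma^2$. It starts below that level,
whence $|y_n|\le2n|p|/\sigma$.

For real $p$, consider $d_n=|q_n-y_n|-n/R$. It is nonpositive for $n=0$ and
$n=R+1$, and also at $x=1/R$ because $|q_n(x)-1|\le nx$. For $1\le n\le R$ its
right derivative is at most $\frac{pn^2}{2x}\Delta d_n$. By the maximum
principle $d_n\le0$, so $y_n\to q_n$ as $R\to\infty$. Vitali's theorem now gives
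a holomorphic limit on $\HH$, and the integrated form of \eqref{eq:ode} passes
to the limit by bounded convergence.
\end{proof}

\section{Large-distance asymptotics}
\subsection{A Fourier bound with logarithmic loss}

\begin{lem}\label{lem:uniform}
For real $p>0$ and each integer $k\ge0$ there is $C_k$ such that
\[
 |q_n(x)|\le C_k(1+\log x)^k\,n^{-k},\qquad n\ge1,\quad x\ge1 .
\]
\end{lem}

\begin{proof}
We show by induction on $k$ that $g=\partial_\theta^kf$ is $O((1+\log x)^k)$,
uniformly in $\theta$ and $x\ge1$. Differentiating \eqref{eq:pde} gives
\[
 g_x+g_\theta=\frac px\big[(1-\cos\theta)g_{\theta\theta}
 +(k+2)\sin\theta\,g_\theta\big]+\frac{\kappa\cos\theta}x\,g+\frac hx,
 \qquad\kappa=p\binom{k+2}2 .
\]
Here $h$ is a combination of the $\partial_\theta^jf$, $j<k$, with bounded
coefficients. Thus $h=0$ if $k=0$, and $h=O((1+\log x)^{k-1})$ otherwise.

Substitute $g=\ee^{\kappa\sin\theta/x}v$. Differentiating the exponential in
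$g_\theta$ on the left cancels the term $(\kappa\cos\theta/x)g$ on the right.
Every other multiple of $v$ carries at least two factors $1/x$. Hence
\[
 v_x=\frac px(1-\cos\theta)v_{\theta\theta}+\mathsf b\,v_\theta+\mathsf c\,v
 +\ee^{-\kappa\sin\theta/x}\,\frac hx,\qquad|\mathsf c|\le\frac C{x^2},
\]
with smooth real coefficients $\mathsf b,\mathsf c$. Let $M(x)=\max_\theta|v|$.
At a point where this maximum is attained, $v_\theta=0$ and
$vv_{\theta\theta}\le0$. So the right derivative of $M$ is at most
$Cx^{-2}M+\ee^\kappa x^{-1}\max_\theta|h|$. Since $x^{-2}$ is integrable,
Gronwall's inequality gives
\[
 M(x)\le\ee^C\Big(M(1)+\ee^\kappa\int_1^x\max_\theta|h(t,\theta)|\,
 \frac{\dd t}t\Big)=O\big((1+\log x)^k\big).\qedhere
\]
\end{proof}

\subsection{Corrected Fourier modes}\label{sec:modes}

Following \cite{A}, we subtract the beginning of the formal solution of
\eqref{eq:ode} and then make a substitution of Harris--Lutz type \cite{HL}.
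Let $p\in\HH$. Put $P_0=1$ and $P_n(x)=\sum_{j=1}^3a_{n,j}x^{-j}$ for $n\ge1$,
where
\[
 \ii n\,a_{n,j+1}=-j\,a_{n,j}-\frac{pn^2}2\Delta a_{n,j}\qquad(n\ge1,\ j\ge0),
\]
starting from $a_{0,0}=1$, with all other $a_{n,0}$ and $a_{0,j}$ zero. Then
$P_n$ satisfies \eqref{eq:ode} up to an error $O(x^{-4})$ which vanishes for
$n\ge5$. Also $P_n=0$ for $n\ge4$, and
\begin{equation}\label{eq:P}
 P_1=\frac{\ii p}{2x}+\frac{p(p-1)}{2x^2}+O(x^{-3}),\qquad
 P_2=-\frac{p^2}{2x^2}+O(x^{-3}),\qquad P_3=O(x^{-3}).
\end{equation}

Set $u_n=q_n-P_n$, so that $u_0=0$. Thanks to Lemma~\ref{lem:uniform}, we can
afford to lose any power of $n$. Accordingly, we write $u_n\prec x^{-s}$ if, for
every $\varepsilon>0$ and every compact set of $p$, there is $C$ with
$|u_n(x)|\le Cn^Cx^{-s+\varepsilon}$ for all $x\ge1$ and all $n$ under
consideration.

\begin{lem}\label{lem:modes}
On $\HH$ we have
\[
 u_1\prec x^{-\min(\sigma,3)},\qquad
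 u_n\prec x^{-\min(4\sigma,\sigma+1,3)}\quad(n\ge2).
\]
On the strip $0<\sigma<2$, the limit
$A(p)=\lim_{x\to\infty}\ee^{-\ii x}x^pu_1(x)$ exists and is holomorphic.
\end{lem}

\begin{proof}
Suppose that $u_n\prec x^{-s}$ for $n\ge1$, where $0\le s\le2$. By
Lemma~\ref{lem:hol} this holds with $s=0$. Define
\[
 w_n=u_n+\frac{\ii pn^2}{2x}(u_{n+1}-u_{n-1}),\qquad\text{so that}\quad
 w_n-u_n\prec x^{-s-1}.
\]
By \eqref{eq:ode}, $u_{n\pm1}'-\ii nu_{n\pm1}$ equals $\pm\ii u_{n\pm1}$ up to
an error $\prec x^{-s-1}$. Therefore, up to errors $\prec x^{-s-2}$,
\[
 w_n'-\ii nw_n=\frac{pn^2}{2x}\big(\Delta u_n-u_{n+1}-u_{n-1}\big)
 =-\frac{pn^2}x\,u_n .
\]
Replacing $u_n$ by $w_n$ on the right, we obtain
\begin{equation}\label{eq:w}
 w_n'-\Big(\ii n-\frac{pn^2}x\Big)w_n\prec x^{-s-2}.
\end{equation}

Let $m\in\{1,2\}$, $n\ge m$ and $\tau=\min(m^2\sigma,s+1)$. The propagator of
\eqref{eq:w} from $t$ to $x\ge t$ has modulus
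$(t/x)^{\sigma n^2}\le(t/x)^\tau$. Hence
\[
 |w_n(x)|\le Cn^Cx^{-\tau}\Big(1+\int_1^xt^{\tau-s-2+\varepsilon}\,\dd t\Big).
\]
This shows that $w_n\prec x^{-\tau}$, and so $u_n\prec x^{-\tau}$, for $n\ge m$.
Two applications with $m=1$ improve $s$ from $0$ to $\min(\sigma,2)$. A third,
with $m=1$ and with $m=2$, gives the two stated bounds.

If $\sigma<2$ we may take $s=\sigma$. Then
$(\ee^{-\ii x}x^pw_1)'\prec x^{-2}$ by \eqref{eq:w}, while
$x^p(w_1-u_1)\prec x^{-1}$. So the limit $A(p)$ exists locally uniformly in the
strip, and is holomorphic there.
\end{proof}

\begin{prop}\label{prop:asymptotics}
For real $p$, as $x\to\infty$,
\[
 \mathcal R(x)=
 \begin{cases}
  1-px^{-2}+o(x^{-2}),&p>2,\\
  1+2\Re\big(A(p)\ee^{\ii x}\big)x^{-p}+o(x^{-p}),&0<p<2.
 \end{cases}
\]
\end{prop}

\begin{proof}
Note that $\min(4p,p+1,3)>\min(p,2)$. Hence Lemma~\ref{lem:modes} gives
$\sum_{2\le n\le x^\eta}|u_n|=o(x^{-\min(p,2)})$ for a sufficiently small
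$\eta>0$. By Lemma~\ref{lem:uniform}, the sum over $n>x^\eta$ decays faster than
any power of $x$. By \eqref{eq:P},
$2\Re\sum_{n\ge1}P_n=-px^{-2}+O(x^{-3})$. Lemma~\ref{lem:sum} now yields
\[
 \mathcal R(x)=1-\frac p{x^2}+2\Re u_1(x)+o\big(x^{-\min(p,2)}\big),
\]
and it remains to apply Lemma~\ref{lem:modes} to $u_1$.
\end{proof}

\section{Identification of the oscillatory coefficient}

We return to the circular ensemble, in the form given by Killip--Nenciu
\cite{KN}. Let $p>0$ be real. Let $\gamma_0,\gamma_1,\dots$ be independent
rotation-invariant points of the unit disc with
$|\gamma_k|^2\sim\mathrm{Beta}(1,\beta(k+1)/2)$, and let $\F_N$ be generated by
$\gamma_0,\dots,\gamma_{N-1}$. We write
\begin{equation}\label{eq:cN}
 m_k=\E|\gamma_k|^2=\frac p{p+2(k+1)},\qquad
 c_N=\prod_{k<N}(1-m_k)\sim\Gamma(1+p/2)\,N^{-p/2}.
\end{equation}
The Szeg\H o polynomials are defined by $\Phi_0=\Phi_0^*=1$ and
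\[
 \Phi_{k+1}=z\Phi_k-\bar\gamma_k\Phi_k^*,\qquad
 \Phi_{k+1}^*=\Phi_k^*-\gamma_kz\Phi_k .
\]
For $|z|\le1$, the ratio $b_k=z\Phi_k/\Phi_k^*$ satisfies $|b_k|\le1$ and
\begin{equation}\label{eq:b}
 b_0=z,\qquad b_{k+1}=z\,\frac{b_k-\bar\gamma_k}{1-\gamma_kb_k},\qquad
 \Phi_N^*=\prod_{k<N}(1-\gamma_kb_k).
\end{equation}
Put $V_N=\overline{\Phi_N^*}/\Phi_N^*$. On the unit circle $b_N=z^{N+1}V_N$. For
$|\omega|=1$, the substitution $\gamma_k\mapsto\omega^{k+1}\gamma_k$ preserves
the law and the filtration, and turns $\Phi_N^*(z)$ into $\Phi_N^*(\omega z)$.
We refer to this as stationarity.

We quote two limits. First, Killip--Stoiciu \cite[Section~4]{KS} prove that
$b_N(\ee^{\ii x/(N+1)})/b_N(1)$ converges in law to $\ee^{\ii\alpha_x}$. Hence
\begin{equation}\label{eq:KS}
 \E\big[V_N(\ee^{\ii x/(N+1)})\overline{V_N(1)}\big]
 \longrightarrow\ee^{-\ii x}q_1(x),\qquad x>0.
\end{equation}
Second, in the open disc $\Phi_N^*$ converges almost surely to $\ee^G$, where
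$G$ is a centred Gaussian analytic function with $\E[G(z)G(w)]=0$ and
$\E[G(z)\overline{G(w)}]=-\frac p2\log(1-z\bar w)$. This form of the central
limit theorem for traces is due to Chhaibi--Najnudel
\cite[Proposition~3.1]{CN}, see also \cite{LN}. Let
\[
 V=\lim_{N\to\infty}V_N=\ee^{-2\ii\Im G},\qquad
 \mu(z)=(1-|z|^2)^{-p/2}\,V(z).
\]
The Gaussian characteristic function gives
\begin{equation}\label{eq:gauss}
 \E\mu(z)=1,\qquad\E\big[\mu(z)\overline{\mu(w)}\big]=|1-z\bar w|^{-p}.
\end{equation}

For $p<1$ the boundary value of $\mu$ is an imaginary multiplicative chaos, see
\cite{JSW}. Part (ii) below identifies its conditional expectations. It is an
analogue of the known link between Szeg\H o martingales and real chaos, see
\cite{CN,LN} and \cite[Section~5]{CMNN}. The idea that such an exponential
governs the density oscillations goes back to Haldane \cite{Haldane}.

\begin{lem}\label{lem:projection}
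Let $0<p<2$, $0<r<1$, $|\zeta|=1$ and $N\ge1$.
\begin{enumerate}
\item[(i)] $\E|V(r\zeta)-V_N(r\zeta)|^2\le C/(N(1-r^2))$, where $C$ depends only
on $p$.
\item[(ii)] As $r\uparrow1$ with $N$ fixed,
$\E[\mu(r\zeta)\mid\F_N]\to V_N(\zeta)/c_N$ in $\mathrm L^1$, uniformly in
$\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
By stationarity we may take $\zeta=1$, so $z=r$. From \eqref{eq:b},
\[
 1-\frac{|b_{k+1}|^2}{r^2}
 =\frac{(1-|\gamma_k|^2)(1-|b_k|^2)}{|1-\gamma_kb_k|^2}.
\]
Averaging over $\arg\gamma_k$ replaces the denominator by $1-|\gamma_kb_k|^2$.
The result lies between $1-|\gamma_k|^2-|b_k|^2$ and $1-|b_k|^2$. Thus
$e_k=\E|b_k|^2$ satisfies
\begin{equation}\label{eq:e}
 r^2e_k\le e_{k+1}\le r^2e_k+m_k .
\end{equation}

(i) The terms $\log(1-\gamma_kb_k)$ are martingale differences, with second
moments $\sum_{j\ge1}j^{-2}\E|\gamma_kb_k|^{2j}\le2m_ke_k$. Hence
$\E|V-V_N|^2\le8\sum_{k\ge N}m_ke_k$. By \eqref{eq:e}, and because $m_k$
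decreases,
\[
 (1-r^2)\sum_{k\ge N}m_ke_k
 \le\sum_{k\ge N}\big(m_ke_k-m_{k+1}e_{k+1}+m_k^2\big)
 \le m_N+\sum_{k\ge N}m_k^2\le\frac CN .
\]

(ii) Expanding a geometric series shows that
\begin{equation}\label{eq:avg}
 \frac1{2\pi}\int_0^{2\pi}
 \frac{1+\ee^{-\ii t}\bar u}{1+\ee^{\ii t}u}\,\dd t=1-|u|^2,\qquad|u|<1 .
\end{equation}
Since $|b_k(1)|=1$, applying this to each factor in \eqref{eq:b} gives
$\E V_N(1)=c_N$.

Fix $M>N$ and run \eqref{eq:b} from an arbitrary value $b_N=b$ with $|b|\le1$.
The Szeg\H o recursion is linear, so
\[
 \prod_{N\le k<M}(1-\gamma_kb_k)=X+Yb,
\]
where $X$ and $Y$ depend only on $r$ and $\gamma_N,\dots,\gamma_{M-1}$. The
product never vanishes, so $|Y|<|X|$. For $|\omega|=1$, it is unchanged when
these $\gamma_k$ are multiplied by $\omega$ and $b$ by $\bar\omega$. Therefore
$(X,\omega Y)$ has the law of $(X,Y)$, and \eqref{eq:avg} gives
\[
 \E[V_M\mid\F_N]=V_N\,\phi_M(b_N),\qquad
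 \phi_M(b)=\E\Big[\frac{\bar X}X\Big(1-|b|^2\frac{|Y|^2}{|X|^2}\Big)\Big].
\]
Clearly $|\phi_M(1)|\le1$ and $|\phi_M(b)-\phi_M(1)|\le1-|b|^2$. Let $\lambda_r$
be a subsequential limit of $\phi_M(1)$ as $M\to\infty$. Then, by \eqref{eq:e},
\[
 \E\big|\E[V(r)\mid\F_N]-\lambda_rV_N(r)\big|\le1-e_N\le1-r^{2N+2}.
\]
As $p<2$, the right side is $o((1-r^2)^{p/2})$. With
$\tilde\lambda_r=(1-r^2)^{-p/2}\lambda_r$, it follows that
$\E[\mu(r)\mid\F_N]-\tilde\lambda_rV_N(r)\to0$ in $\mathrm L^1$. Also
$V_N(r)\to V_N(1)$ boundedly. Taking expectations and using $\E\mu(r)=1$, we
find $\tilde\lambda_r\to1/c_N$, which proves (ii).
\end{proof}

\begin{prop}\label{prop:amplitude}
For $0<p<2$ we have $A(p)=\Gamma(1+p/2)^2$.
\end{prop}

\begin{proof}
Both sides are holomorphic on $0<\Re p<2$, so we may assume $0<p<1$. We average
$\mu$ over a short arc and project the average onto $\F_N$. The norm of the
average is explicit, the norm of its projection involves $A(p)$, and the two
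nearly agree when the arc is much longer than $1/N$.

Fix $\xi\in\R$. For an integrable kernel with $K(-s)=\overline{K(s)}$, write
\[
 \mathcal L[K(s)]=\int_0^1\!\!\int_0^1\ee^{\ii\xi(s-t)}K(s-t)\,\dd s\,\dd t
 =2\Re\int_0^1(1-s)\ee^{\ii\xi s}K(s)\,\dd s .
\]
We specify kernels by their values on $(0,1)$.

\textbf{Step 1. The average and its projection.}
Fix $x>0$, let $N\ge x$, and put $\delta=x/(N+1)$ and
\[
 I_r=\delta^{p/2}\int_0^1\ee^{\ii\xi s}\mu(r\ee^{\ii\delta s})\,\dd s,\qquad
 J=\frac{\delta^{p/2}}{c_N}\int_0^1\ee^{\ii\xi s}V_N(\ee^{\ii\delta s})\,\dd s .
\]
By \eqref{eq:gauss},
\begin{equation}\label{eq:cov}
 \E\big[I_r\overline{I_{r'}}\big]
 =\mathcal L\big[\delta^p|1-rr'\ee^{\ii\delta s}|^{-p}\big].
\end{equation}
Since $|1-rr'\ee^{\ii\delta s}|\ge\sin(\delta s)\ge\delta s/2$, the kernel is at
most $(2/s)^p$, which is integrable. By dominated convergence, $I_r$ is Cauchy
in $\mathrm L^2$ as $r\uparrow1$. Call its limit $I_1$. Then \eqref{eq:cov}
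holds for all $r,r'\le1$, and Lemma~\ref{lem:projection}(ii) gives
$\E[I_1\mid\F_N]=J$. In particular $\E|I_1-J|^2=\E|I_1|^2-\E|J|^2$. We evaluate
the first term by \eqref{eq:cov}, and the second by stationarity, \eqref{eq:cN}
and \eqref{eq:KS}:
\begin{equation}\label{eq:D}
 D(x):=\lim_{N\to\infty}\E|I_1-J|^2
 =\mathcal L\Big[s^{-p}-\frac{x^p\ee^{-\ii xs}q_1(xs)}{\Gamma(1+p/2)^2}\Big].
\end{equation}

\textbf{Step 2. The projection loses little.}
Fix $\eta>0$ and take $r=\ee^{-\eta\delta}$. Define $\tilde I_r$ as $I_r$, but
with $V_N$ in place of $V$. It is $\F_N$-measurable, and $J$ is the best such
approximation of $I_1$. Hence
\[
 \E|I_1-J|^2\le2\,\E|I_1-I_r|^2+2\,\E|I_r-\tilde I_r|^2 .
\]
As $N\to\infty$, \eqref{eq:cov} and Lemma~\ref{lem:projection}(i) give
\begin{align*}
 \E|I_1-I_r|^2&\longrightarrow
 \mathcal L\big[s^{-p}-2|s+\ii\eta|^{-p}+|s+2\ii\eta|^{-p}\big],\\
 \E|I_r-\tilde I_r|^2&\le\Big(\frac\delta{1-r^2}\Big)^p\frac C{N(1-r^2)}
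 \longrightarrow\frac C{(2\eta)^{p+1}x}.
\end{align*}
The first limit does not depend on $x$, and tends to zero with $\eta$ by
dominated convergence. Letting $x\to\infty$ and then $\eta\downarrow0$, we
obtain $D(x)\to0$.

\textbf{Step 3. Comparison.}
Since $p<1$ and $P_1(y)=O(1/y)$, the function $y^p\ee^{-\ii y}q_1(y)$ tends to
$A(p)$ at infinity. As $|q_1|\le1$, it is bounded on $(0,\infty)$. Dominated
convergence in \eqref{eq:D} therefore gives
\[
 \Re\Big[\Big(1-\frac{A(p)}{\Gamma(1+p/2)^2}\Big)
 \int_0^1(1-s)s^{-p}\ee^{\ii\xi s}\,\dd s\Big]=0 .
\]
Taking $\xi=0$ shows that $\Re A(p)=\Gamma(1+p/2)^2$. Taking $\xi=1$ then shows
that $\Im A(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta\ne2$, combine Propositions~\ref{prop:asymptotics}
and~\ref{prop:amplitude}, and set $p=4/\beta$, $x=2\pi r$. For $\beta=2$ the
process is determinantal with the sine kernel \cite{FBook}, so
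$\mathfrak h_2(r)=-\sin^2(\pi r)/(\pi r)^2$, which is the middle line.
\end{proof}

\end{document}
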